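# A short proof of the Gesztesy–Weikard theorem on periodic left-definite problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gesztesy and Weikard described the spectrum of $-u''+qu=zru$ for a periodic distribution $q$ and a periodic signed measure $r$. We give a short, self-contained proof. Eigenvalues are counted by choosing points in the supports of $r_\pm$, and the whole-line problem is settled by one inequality derived from the Cayley–Hamilton theorem. The proof also covers all real periodic weights in $H^{-1}_{\rm loc}$, gives the exact number of bands, and corrects the original statement at the spectral point $0$.

## 1. Results

### Setting

We scale the period to $1$ and put $\mathbb T=\mathbb R/\mathbb Z$. Let $q,r\in H^{-1}_{\rm loc}(\mathbb R)$ be real and periodic. This includes periodic signed measures.

By Fourier series, a periodic $w\in H^{-1}_{\rm loc}$ has the form $a+W'$, with $a$ constant and $W\in L^2(\mathbb T)$. Thus $\langle w,f\rangle=\int(af-Wf')$, on $\mathbb R$ or on $\mathbb T$, and $wu=au+(Wu)'-Wu'$ for $u\in H^1_{\rm loc}$. On a unit interval, Cauchy–Schwarz and $\|f\|_\infty^2\le\|f\|_2^2+2\|f\|_2\|f'\|_2$ give

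$$
\int\big|a|f|^2-W(|f|^2)'\big|\le C\|f\|_\infty\|f\|_{H^1}\le\varepsilon\|f'\|_2^2+C_\varepsilon\|f\|_2^2. \tag{1}
$$

Hence the forms

$$
\begin{aligned}
t[f]&=\|f'\|_2^2+\langle q,|f|^2\rangle, && f\in H^1(\mathbb R),\\
t_\theta[g]&=\|g'+i\theta g\|_2^2+\langle q,|g|^2\rangle, && g\in H^1(\mathbb T),\quad \theta\in\mathbb R,
\end{aligned}
$$

are closed and bounded below. Let $T$ and $T_\theta$ be their self-adjoint operators, and write $\rho[f]=\langle r,|f|^2\rangle$ on either space. Multiplication by $e^{i\theta x}$ turns $T_\theta$ into the operator of [GW] with $\theta$-quasiperiodic boundary conditions, and leaves $\rho$ unchanged.

If $T\ge c>0$, then $t^{1/2}$ is an equivalent norm on $H^1(\mathbb R)$. The bounded self-adjoint operator $K=T^{-1/2}rT^{-1/2}$ is then defined by

$$(T^{1/2}f,KT^{1/2}f)=\rho[f].$$

Define $K_\theta$ likewise if $T_\theta\ge c_\theta>0$. Finally, put

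$$L_zu=-u''+(q-zr)u.$$

The *conditional stability set* $S$ consists of those $z\in\mathbb C$ for which $L_zu=0$ has a nonzero bounded solution $u\in H^1_{\rm loc}(\mathbb R)$.

### The theorem of Gesztesy and Weikard

Let $r$ be a measure with Jordan parts $r_\pm$. The concluding theorem of [GW] (Theorem 4.6, source label `t4.5`) makes four assertions. The first assumes $T_\theta\ge c_\theta>0$ and the others assume $T\ge c>0$.

* **(G1)** $K_\theta$ has infinitely many positive (negative) eigenvalues unless $r_+$ ($r_-$) consists of finitely many atoms per period.
* **(G2)** $S$ consists of intervals tending to $+\infty$ ($-\infty$), with the same exceptions.
* **(G3)** $\sigma(K)$ is a union of compact intervals accumulating at $0$, unless $r=0$ a.e.
* **(G4)** $K$ has no eigenvalues.

Assertion (G4) is false as printed. If $r$ vanishes on an interval and $f\neq0$ is a test function supported there, then $KT^{1/2}f=0$. The argument in [GW] concerns nonzero eigenvalues. We prove that statement and determine exactly when $0$ is an eigenvalue.

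### What we prove

Let $P_\pm$ be the set of $x\in\mathbb T$ such that every neighbourhood of $x$ supports a smooth $\varphi\ge0$ with $\pm\langle r,\varphi\rangle>0$. Put

$$N_\pm=\#P_\pm\in\{0,1,2,\dots,\infty\}.$$

By a partition of unity, $\pm r\le0$ off the closed set $P_\pm$. In particular, $P_+\cup P_-$ is the support of $r$ in $\mathbb T$.

For a measure, $P_\pm=\operatorname{supp}r_\pm$. Indeed, a measure is nonpositive on an open set exactly when it is nonpositive on the nonnegative test functions there. To see this, approximate indicators of compact sets boundedly and pointwise by such functions, and use inner regularity. So $N_\pm<\infty$ is precisely the exception in (G1).

**Theorem 1.** *Let $q,r\in H^{-1}_{\rm loc}(\mathbb R)$ be real and $1$-periodic.*

**(a)** *If $T_\theta\ge c_\theta>0$, then $K_\theta$ is compact and has exactly $N_+$ positive and $N_-$ negative eigenvalues, counted with multiplicity.*

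*If $T\ge c>0$, then the following also hold.*

**(b)** *$S$ is the union of $N_+$ bands in $(0,\infty)$ and $N_-$ bands in $(-\infty,0)$. The bands are nondegenerate compact intervals with disjoint interiors. On each half-axis, the $n$th band joins the $n$th periodic and the $n$th antiperiodic eigenvalue. If $N_\pm=\infty$, the corresponding bands tend to $\pm\infty$.*

**(c)** *$\sigma(K)=\{0\}\cup\{1/z:z\in S\}$. Thus $\sigma(K)\setminus\{0\}$ is a union of compact intervals, which accumulate at $0$ if and only if $N_++N_-=\infty$.*

**(d)** *$K$ has no nonzero eigenvalue, and $0$ is an eigenvalue if and only if $r$ vanishes on some nonempty open interval.*

Parts (a)–(d) give (G1)–(G3) and the corrected (G4). By (c), the true exceptions to (G3) are the measures consisting of finitely many atoms per period. Their densities vanish a.e.

### Previous work and what is new

For coefficients that are functions, the periodic theory is due to Daho and Langer, Constantin, Marletta and Zettl, and Philipp; see the references in [GW, §4]. Eckhardt, Kostenko and Nicolussi [EKN] later treated $H^{-1}_{\rm loc}$ weights for $q=1/4$, allowing an additional term quadratic in $z$. They obtain the band structure from a formula for the derivative of the discriminant and from Cartwright-class function theory. See [EK] for periodic point masses and [CQ] for Dirichlet eigenvalue counts with point masses.

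The only proof I know of the theorem in the generality of [GW] is the original one. The present proof simplifies it as follows.

| Step | In [GW] | Here |
|---|---|---|
| Eigenvalue count | Lebesgue, Jordan and Hahn decompositions; separate constructions of sets for the absolutely continuous, singular continuous and atomic cases; mollification | One test function near each point of $P_\pm$, with no cases |
| Bands | Analyticity of the discriminant | The min–max formula already used for the count |
| Whole line | Quoted Floquet theory; a direct integral, indicated for absolutely continuous $r$ | Inequality (4) and a cut-off |
| Construction of $T_\theta$ | Miura factorization, Weyl solutions, oscillation theory | Estimate (1) |

Besides the proof, the additions to [GW] are the exact counts, their validity for distributional weights, and the criterion in (d).

Several ingredients are classical: disjointly supported trial functions (also used in [GW]), the quasi-derivative system [SS], and cutting off bounded solutions [E]. The Cayley–Hamilton identity (3) is familiar from Gordon's method for excluding eigenvalues [G]. We use no result of [GW]. We need only textbook Sobolev space and spectral theory, and existence, uniqueness and Gronwall's estimate for linear systems with integrable coefficients.

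## 2. Counting eigenvalues: proof of (a)

If $g_k\rightharpoonup0$ in $H^1(\mathbb T)$, then $g_k\to0$ uniformly, so $\rho[g_k]\to0$ by (1). By Weyl's criterion, $K_\theta$ has no nonzero essential spectrum and is therefore compact. By min–max, its number of positive eigenvalues is the supremum of the dimensions of subspaces of $H^1(\mathbb T)$ on which $\rho$ is positive definite.

*Lower bound.* Take $n$ distinct points of $P_+$ and disjoint open arcs $I_j$ around them. Choose $0\le\varphi_j\in C_c^\infty(I_j)$ with $\langle r,\varphi_j\rangle>0$, and a real $\chi_j\in C_c^\infty(I_j)$ equal to $1$ on $\operatorname{supp}\varphi_j$. For small $\varepsilon>0$, the smooth functions $g_j=\chi_j\sqrt{\varphi_j+\varepsilon}$ satisfy

$$\rho[g_j]=\langle r,\varphi_j\rangle+\varepsilon\langle r,\chi_j^2\rangle>0.$$

Their supports are disjoint, so $\rho$ is positive definite on their $n$-dimensional span.

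*Upper bound.* Suppose $P_+$ is finite. A function $g\in H^1(\mathbb T)$ vanishing on $P_+$ is an $H^1$-limit of smooth functions supported off $P_+$, so $\rho[g]\le0$. Such functions form a subspace of codimension $N_+$.

Thus there are exactly $N_+$ positive eigenvalues. For the negative ones, replace $r$ by $-r$. ∎

## 3. One inequality on the line

Fix $z\in\mathbb C$ and write $q-zr=a+W'$. Let $h_0,h_1\in L^2_{\rm loc}$. With $v=u'-Wu-h_1$, the equation $L_zu=h_0-h_1'$ is equivalent to

$$
\begin{pmatrix}u\\ v\end{pmatrix}'=
\begin{pmatrix}W&1\\ a-W^2&-W\end{pmatrix}
\begin{pmatrix}u\\ v\end{pmatrix}+
\begin{pmatrix}h_1\\ -h_0-Wh_1\end{pmatrix}. \tag{2}
$$

The matrix and the forcing term are locally integrable, and the matrix is periodic with trace zero. So the solutions of $L_zu=0$ form a two-dimensional space, on which the translation $u\mapsto u(\cdot+1)$ has determinant $1$. Let $\Delta(z)$ be the trace of this translation. By Cayley–Hamilton,

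$$
D_zu:=u(\cdot+1)+u(\cdot-1)-\Delta(z)u=0\qquad\text{whenever }L_zu=0. \tag{3}
$$

**Lemma 2.** *There is a constant $C_z$ such that*

$$
\|D_zu\|_{H^1(\mathbb R)}\le C_z\|L_zu\|_{H^{-1}(\mathbb R)}\qquad\text{for all }u\in H^1(\mathbb R). \tag{4}
$$

*Proof.* By the Riesz representation theorem, $L_zu=h_0-h_1'$ with $\|h_0\|_2^2+\|h_1\|_2^2=\|L_zu\|_{H^{-1}}^2$.

On $J_n=[n-1,n+2]$, let $(y_n,v_n)$ solve (2) with zero initial data at $n-1$. Gronwall's inequality bounds $\sup_{J_n}(|y_n|+|v_n|)$ by a constant times the $L^1(J_n)$ norm of the forcing term. Since $y_n'=Wy_n+v_n+h_1$, it follows that

$$\|y_n\|_{H^1(J_n)}^2\le C\int_{J_n}\big(|h_0|^2+|h_1|^2\big).$$

By periodicity, $C$ does not depend on $n$.

On $J_n$, the difference $u-y_n$ is the restriction of a homogeneous solution. So (3) gives $D_zu=D_zy_n$ on $(n,n+1)$, and hence

$$\|D_zu\|_{H^1(n,n+1)}\le(2+|\Delta(z)|)\,\|y_n\|_{H^1(J_n)}.$$

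Square and sum over $n\in\mathbb Z$. ∎

The lemma is useful because $D_z$ has constant coefficients: it is the Fourier multiplier $2\cos\xi-\Delta(z)$.

## 4. Proof of (b), (c) and (d)

Assume $T\ge c>0$. The map $T^{1/2}:H^1\to L^2$ and its adjoint $L^2\to H^{-1}$ are isomorphisms, and by the definition of $K$,

$$L_z=(T^{1/2})^*(I-zK)\,T^{1/2}:H^1(\mathbb R)\to H^{-1}(\mathbb R). \tag{5}$$

For $N\in\mathbb N$, fix a smooth cut-off $\chi_N$ equal to $1$ on $[-N,N]$ and supported in $[-N-1,N+1]$, with $C^2$ norm bounded independently of $N$.

### Proof of (d)

If $u\in H^1(\mathbb R)$ and $L_zu=0$, then (4) gives $(2\cos\xi-\Delta(z))\hat u(\xi)=0$ a.e., so $u=0$. By (5), $K$ has no nonzero eigenvalue.

Next, $KT^{1/2}u=0$ means $ru=0$. If $r$ vanishes on an interval, every test function supported there satisfies this. Conversely, suppose $ru=0$ and $u\ne0$. On an interval where the continuous function $u$ has no zeros, $\langle r,\varphi\rangle=\langle ru,\varphi/u\rangle=0$ for every test function $\varphi$. ∎

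### The spectrum and the stability set

**Lemma 3.** *For $z\in\mathbb C$, the following are equivalent.*

1. *$\Delta(z)\in[-2,2]$.*
2. *For some $\theta\in[0,\pi]$, the equation $L_zu=0$ has a nonzero solution with $u(\cdot+1)=e^{i\theta}u$.*
3. *$z\in S$.*
4. *There is no constant $C$ with $\|u\|_{H^1}\le C\|L_zu\|_{H^{-1}}$ for all $u\in H^1(\mathbb R)$.*
5. *$z\neq0$ and $1/z\in\sigma(K)$.*

*Proof.* Conditions 4 and 5 are equivalent by (5), since $K$ is self-adjoint.

$1\Rightarrow2\Rightarrow3$. If $\Delta(z)=2\cos\theta$, the translation has eigenvalues $e^{\pm i\theta}$. An eigenvector is continuous with periodic modulus, hence bounded.

$3\Rightarrow4$. Let $u\neq0$ be a bounded solution. Then

$$L_z(\chi_Nu)=\chi_N''u-2(\chi_N'u)'$$

is bounded in $H^{-1}$ as $N\to\infty$. If 4 failed, $\chi_Nu$ would be bounded in $H^1$, so $u\in H^1(\mathbb R)$. Then $\|u\|_{H^1}\le C\|L_zu\|_{H^{-1}}=0$, a contradiction.

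$4\Rightarrow1$. By Plancherel's theorem and (4),

$$\operatorname{dist}\big(\Delta(z),[-2,2]\big)\,\|u\|_{H^1}\le\|D_zu\|_{H^1}\le C_z\|L_zu\|_{H^{-1}}.$$

So 4 forces the distance to be zero. ∎

### Proof of (b)

For $g\in H^1(\mathbb T)$ and $f_N=\chi_Ne^{i\theta x}g$, periodicity gives

$$t[f_N]=2Nt_\theta[g]+O(1),\qquad \|f_N\|_2^2=2N\|g\|_2^2+O(1).$$

Hence $T_\theta\ge c$, and (a) applies for every $\theta$.

For $z\neq0$, the equation $K_\theta T_\theta^{1/2}g=z^{-1}T_\theta^{1/2}g$ is the weak form of $L_z(e^{i\theta x}g)=0$. By Lemma 3, $S$ is therefore the set of reciprocals of the nonzero eigenvalues of the operators $K_\theta$, $0\le\theta\le\pi$.

Let $z_1(\theta)\le z_2(\theta)\le\cdots$ be the positive reciprocals. By (a) there are $N_+$ of them for each $\theta$, and

$$\frac1{z_n(\theta)}=\max_{\substack{E\subset H^1(\mathbb T)\\ \dim E=n}}\ \min_{0\ne g\in E}\frac{\rho[g]}{t_\theta[g]}.$$

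Expanding $\|g'+i\theta g\|_2^2$ gives $|t_\theta[g]-t_{\theta_0}[g]|\le C|\theta-\theta_0|\,t_{\theta_0}[g]$ for $\theta,\theta_0\in[0,\pi]$. So $z_n$ is continuous. It is injective on $[0,\pi]$, because $\Delta(z_n(\theta))=2\cos\theta$.

Thus $B_n=z_n([0,\pi])$ is a nondegenerate compact interval with endpoints $z_n(0)$ and $z_n(\pi)$. If $N_+=\infty$, both endpoints tend to $+\infty$, since $K_0$ and $K_\pi$ are compact.

An interior point $z=z_n(\theta)$ of $B_n$ determines $\theta\in(0,\pi)$ through $\Delta(z)$. It also determines $n$: since $e^{i\theta}\ne e^{-i\theta}$, the eigenvalue $e^{i\theta}$ of the translation is simple, and hence so is the eigenvalue $1/z$ of $K_\theta$. So the bands have disjoint interiors.

For the negative bands, replace $r$ by $-r$. ∎

### Proof of (c)

Lemma 3 identifies $\sigma(K)\setminus\{0\}$, and (b) describes it. If $N_++N_-=\infty$, then $0$ is an accumulation point of $\sigma(K)$. Otherwise $r$ has finite support in $\mathbb T$, and $0$ is an eigenvalue by (d). In both cases $0\in\sigma(K)$. This completes the proof of Theorem 1. ∎

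## 5. The Miura theorem

The paper [GW] presents one further theorem as new, its Theorem 3.6. That theorem is not needed above, but it also has a short direct proof.

In this section $q$ need not be periodic. Fix a real $\eta\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$, and put $\eta_s=\eta(\cdot-s)$.

**Theorem 4** ([GW, Theorem 3.6]). *Let $q\in H^{-1}_{\rm loc}(\mathbb R)$ be real, with $\sup_s\|\eta_sq\|_{H^{-1}}<\infty$. The following are equivalent.*

(i) *$q=\phi^2-\phi'$ for a real $\phi$ with $\sup_s\int_s^{s+1}\phi^2<\infty$.*

(ii) *$t[f]=\|f'\|_2^2+\langle q,|f|^2\rangle\ge0$ for all $f\in C_c^\infty(\mathbb R)$.*

(iii) *The equation $-\psi''+q\psi=0$ has a positive solution in $H^1_{\rm loc}(\mathbb R)$.*

The version without uniform bounds is due to Kappeler, Perry, Shubin and Topalov [KPST]. The uniform bound on $\phi$ also appears in work of Hryniv and Mykytyuk; see [GW, Lemma 3.7]. Identity (6) and the argument about two zeros below are as in [KPST]. A classical phase function replaces their limiting construction of $\psi$, and a standard cut-off test replaces the comparison of form domains in [GW].

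*Proof.* If $q=\phi^2-\phi'$ with $\phi\in L^2_{\rm loc}$ real, expanding the square gives

$$t[f]=\|f'+\phi f\|_2^2,\qquad f\in C_c^\infty(\mathbb R). \tag{6}$$

This proves (i)⇒(ii).

(iii)⇒(i). The function $\phi=-\psi'/\psi\in L^2_{\rm loc}$ satisfies $q=\phi^2-\phi'$. By (6),

$$\|\phi\eta_s\|_2\le\|\eta'\|_2+t[\eta_s]^{1/2}.$$

This is bounded in $s$, since $t[\eta_s]\le\|\eta'\|_2^2+\|\eta_sq\|_{H^{-1}}\|\eta\|_{H^1}$.

(ii)⇒(iii). Write $q=W'$ with $W\in L^2_{\rm loc}$ real, so that (2) applies with $a=0$. By density, $t\ge0$ on compactly supported $H^1$ functions.

Suppose a real solution $u$ vanishes at $x_1<x_2$. Testing the equation against $f=u\mathbf 1_{[x_1,x_2]}$ gives $t[f]=0$. By Cauchy–Schwarz for $t$, we get $t(f,h)=0$ for every test function $h$. So $f$ is a solution vanishing on a half-line. Uniqueness gives $f=0$, and then $u=0$. Thus a nonzero real solution has at most one zero.

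Let $u_1,u_2$ be a real basis of solutions. They have no common zero, so $u_1+iu_2=me^{i\alpha}$ with $m>0$ and $\alpha$ real and continuous. For each real $\beta$, the function $m\sin(\alpha-\beta)$ is a nonzero solution. Hence $\alpha$ is injective modulo $\pi$, and its range is an open interval of length at most $\pi$. The choice $\beta=\inf\alpha$ gives a positive solution. ∎
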